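\documentclass[12pt,oneside]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\leg}[1]{\left(\frac{#1}{p}\right)}
\DeclareMathOperator{\End}{End}

\title{Supercongruences at CM Points from a Sum of Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short algebraic proof of the theorem of Kibelbek, Long, Moss,
Sheller and Yuan that evaluates
$\sum_{k=0}^{(p-1)/2}((1/2)_k/k!)^3\lambda^k$ modulo $p^2$ when $\lambda$
comes from an elliptic curve with complex multiplication. The lift of
Frobenius to the curve acts on one coordinate by a rational function with a
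reciprocal symmetry. The constant term of this symmetry is an identity between
two sums of squares, and modulo $p^2$ only one square survives on each side.
Keeping the other squares gives the congruence modulo $p^3$ at ordinary primes
$p>3$.
\end{abstract}

\section{Introduction}

Write $(a)_k=a(a+1)\cdots(a+k-1)$. This paper concerns the truncated
hypergeometric series
\[
F_3(\lambda)_n:={}_3F_2\left(\begin{matrix}\frac12,\frac12,\frac12\\
1,1\end{matrix};\lambda\right)_n
=\sum_{k=0}^{n}\left(\frac{(\frac12)_k}{k!}\right)^3\lambda^k
\]
and the elliptic curves
$E_\lambda: y^2=(x-1)\bigl(x^2-\frac1{1-\lambda}\bigr)$. For $n=(p-1)/2$, the
sum can be computed modulo $p$ by counting the points of $E_\lambda$ over
$\F_p$. Kibelbek, Long, Moss, Sheller and Yuan \cite[Theorem 2]{KLMSY} showed
that complex multiplication (CM) doubles the precision. Their theorem extends
the case $\lambda=1$, due to Van Hamme \cite{VH}, and settles conjectures of
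Z.-W. Sun.

\begin{theorem}\label{main}
Let $\lambda\ne1$ be an algebraic number for which $E_\lambda$ has CM. Let $p$
be an odd prime, with $\lambda$ embedded in $\Q_p$, and suppose that
$E_\lambda$ has a model over $\Z_p$ with good reduction. Then
\[
F_3(\lambda)_{\frac{p-1}2}\equiv\leg{1-\lambda}\alpha^2\pmod{p^2}.
\]
Here $\alpha=0$ if the reduction is supersingular, and otherwise
$\alpha\in\Z_p$ is the unit root of $X^2-[p+1-\#E_\lambda(\F_p)]X+p$.
\end{theorem}

The preprint of October 2012 has $\leg{\lambda-1}$ in place of
$\leg{1-\lambda}$. That is a misprint, and the theorem is quoted with the sign
above in \cite[Theorem 11]{LL}. For example, $\lambda=-1$ and $p=3$ give
$F_3(-1)_1=\frac78\equiv2$ and $\alpha^2\equiv-2\pmod 9$.

The proof in \cite{KLMSY} converts the sum into the square of a Legendre
polynomial and then quotes a theorem of Coster and van Hamme \cite{CvH}, which
contains the difficulty. That theorem gives a whole tower of congruences
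modulo $p^{2s}$. It is proved by complex multiplication of elliptic functions,
under hypotheses on a basis of periods, and it involves a fourth root of unity
that \cite{KLMSY} identifies through the Atkin and Swinnerton-Dyer
congruences. Chisholm, Deines, Long, Nebe and Swisher \cite{CDLNS} obtained
related supercongruences for further families of CM curves. Beukers
\cite{Beukers} takes another route: he proves a congruence of power series by
means of modular forms and then specializes it to CM points. This reaches the
modulus $p^3$, at split primes suitably represented by a norm form. For
cohomological approaches to supercongruences, see \cite{BV,Fu}.

We prove Theorem \ref{main} from textbook facts about elliptic curves, quoting
no supercongruence. We use neither elliptic functions, modular forms,
cohomology, nor the Atkin and Swinnerton-Dyer congruences. Only one Taylor
coefficient of the lift of Frobenius is needed, and only its square. We read
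off that square, together with the Legendre symbol, from the identity
\eqref{squares} between two sums of squares. This step replaces the theorem of
Coster and van Hamme. We do not reprove their congruences for $s>1$.

Several ingredients are borrowed, although we prove each of them. The passage
to Legendre polynomials is that of \cite{KLMSY}, where it rests on work of
Z.-H. Sun. The coordinate $t=x/y$, and the idea of letting an endomorphism of
degree $p$ act on it as a rational function, come from \cite{CvH}. The
reciprocal symmetry of such functions goes back to Abel, Jacobi and
Eisenstein, and the lifting of Frobenius to Deuring \cite{Deuring}.

In \S\ref{corsec} we obtain one more power of $p$ from the same identities.

\begin{corollary}\label{cubic}
If $p>3$ and the reduction is ordinary, the congruence of Theorem \ref{main}
holds modulo $p^3$.
\end{corollary}

This was observed without proof in \cite{KLMSY} for rational $\lambda$. The
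cases $\lambda=1$ and $\lambda=-\frac18$ are due to Long and Ramakrishna
\cite{LR}, and general congruences of this form to Beukers \cite{Beukers}. We
include the corollary for the sake of its proof.

\section{Legendre polynomials and the invariant differential}

Put $n=(p-1)/2$. Moving the point $(1,0)$ of $E_\lambda$ to the origin gives
an equation
\begin{equation}\label{curve}
E: y^2=x(x^2+Ax+B),\qquad \Delta:=A^2-4B,\qquad A^2/\Delta=1-\lambda.
\end{equation}
A good model can be put in the same shape over $\Z_p$, by completing the
square and moving the same point to the origin. The two equations differ by a
scaling of $x$ and $y$, which preserves $A^2/\Delta$. We may therefore assume
that $A\in\Z_p$ and $B,\Delta\in\Z_p^\times$. In particular
$\lambda\in\Z_p$. Write
\[
x^2+Ax+B=(x-e)(x-e'),\qquad \delta=e-e',\qquad z=A/\delta,\qquad
\chi=\leg{\Delta}.
\]
Then $\delta^2=\Delta$ and $z^2=1-\lambda$. Congruences involving $\delta$ are
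taken in the unramified ring $\Z_p[\delta]$, where $\delta$ is a unit.

Let $t=x/y$ and $q(t)=1-2At^2+\Delta t^4$. From $t^{-2}=x+A+B/x$ we get
$(x-B/x)^2=t^{-4}q(t)$ and $-2t^{-3}dt=(x-B/x)\,dx/x$. Hence, at the point at
infinity,
\begin{equation}\label{omega}
\omega:=-\frac{dx}{2y}=\frac{dt}{\sqrt{q(t)}}
=\sum_{k\ge0}a_{2k+1}t^{2k}\,dt,\qquad a_{2k+1}=\delta^kP_k(z)\in\Z_p,
\end{equation}
where the Legendre polynomials are defined by
$\sum_k P_k(z)s^k=(1-2zs+s^2)^{-1/2}$.

We use the terminating case of Clausen's formula,
\begin{equation}\label{clausen}
P_k(z)^2=\sum_{m=0}^k\frac{(\frac12)_m(-k)_m(k+1)_m}{m!^3}\,\lambda^m.
\end{equation}
To verify it, treat $\lambda=1-z^2$ as a variable and put
$\theta=\lambda\frac{d}{d\lambda}$ and $K=k(k+1)$. Legendre's equation for
$u=P_k(z)$ reads $4(1-\lambda)\theta^2u-2\lambda\theta u+K\lambda u=0$. So
$v=u^2$ satisfies
$4(1-\lambda)\theta^2v-2\lambda\theta v+2K\lambda v=8(1-\lambda)(\theta u)^2$,
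and $\theta$ sends the right side to $-2K\lambda\theta v$. Thus
$\theta^3v=\lambda(\theta+\frac12)(\theta-k)(\theta+k+1)v$. Since $v$ is a
polynomial in $\lambda$ with constant term $1$, this gives \eqref{clausen}.

\begin{lemma}\label{square}
We have $\Delta^nF_3(\lambda)_n\equiv a_p^2\pmod{p^2}$.
\end{lemma}

\begin{proof}
Consider the polynomial
\[
G(w)=\sum_{m=0}^n\frac{(\frac12)_m}{m!^3}\,\lambda^m
\prod_{j=1}^m\frac{(2j-1)^2-w}{4}\in\Z_p[w].
\]
By its definition and by \eqref{clausen},
\begin{equation}\label{G}
G(0)=F_3(\lambda)_n,\qquad G((2k+1)^2)=P_k(z)^2\quad(0\le k\le n).
\end{equation}
Now $G(0)\equiv G(p^2)=a_p^2/\Delta^n\pmod{p^2}$.
\end{proof}

The number $a_p$ can be recovered from an endomorphism. A nonzero endomorphism
$\psi$ of $E$ over $\Q_p$ extends to the smooth model
\cite[\S IV.6]{Sil2}, on which $t$ is a parameter along the zero section.
Therefore
\[
\tau:=t\circ\psi=\sum_{j\ge1}c_jt^j\in\Z_p[[t]],\qquad
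\psi^*\omega=c_1\omega,\qquad c_1\neq0.
\]
Modulo $p$, the series $\tau$ is the expansion of $t\circ\bar\psi$, where a
bar denotes reduction.

\begin{lemma}\label{coefficient}
If $p\mid c_j$ for all $j<p$, then $a_p\equiv pc_p/c_1\pmod{p^2}$.
\end{lemma}

\begin{proof}
The equation $\psi^*\omega=c_1\omega$ says that
$\tau'/c_1=\sqrt{q(\tau)}/\sqrt{q(t)}$. Modulo the ideal $(p^2,t^p)$ we have
$\tau^2\equiv0$, and so $\sqrt{q(\tau)}\equiv1$. Compare the coefficients of
$t^{p-1}$.
\end{proof}

\section{Supercongruences}

Complex multiplication enters only through the next lemma, a form of Deuring's
reduction theorem. We prove it because Theorem \ref{main} makes no assumption
on the conductor of the CM order. Endomorphism rings and torsion points are
taken over algebraic closures. Recall that reduction is injective on $E[\ell]$
for primes $\ell\ne p$, and that it embeds $\End E$ in $\End\bar E$,
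preserving degrees \cite[VII.3.1]{Sil1}, \cite[II.4.4]{Sil2}. If $\bar E$ is
ordinary, then $\End\bar E$ is an imaginary quadratic order
\cite[V.3.1]{Sil1}, and $E[p]$ maps onto $\bar E[p]\cong\Z/p\Z$
\cite[\S1.11]{Serre}.

\begin{lemma}\label{lift}
If $E$ has CM and $\bar E$ is ordinary, then every endomorphism of $\bar E$
lifts to an endomorphism of $E$ over $\Q_p$.
\end{lemma}

\begin{proof}
Both rings are orders in the quadratic field generated by Frobenius. So
$\End E$ acts on $\omega$ by scalars in $\Q(\alpha)\subset\Q_p$. An
endomorphism of $E$ is determined by its scalar, and is therefore defined over
$\Q_p$. As the index of $\End E$ in $\End\bar E$ is finite, it remains to show
that if a prime $\ell$ divides $\bar\psi$, then it divides $\psi$; that is,
$\psi$ kills $E[\ell]$.

For $\ell\ne p$ this follows from the injectivity of reduction on $E[\ell]$.
For $\ell=p$, the trace and degree of $\psi$ are divisible by $p$, so $\psi$
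is nilpotent on $E[p]$. Since $p$ is odd, some element $\sigma$ of the inertia
group of $\Q_p$ moves the $p$th roots of unity. On $E[p]$ it has determinant
$\ne1$, by the Weil pairing, and it acts trivially on the quotient
$\bar E[p]$. Its two eigenvalues are therefore distinct. As $\psi$ commutes
with $\sigma$, it is diagonalizable on $E[p]$, and hence zero there.
\end{proof}

We come to the main step.

\begin{proposition}\label{key}
Suppose that an endomorphism $\phi$ of $E$ over $\Q_p$ lifts the Frobenius of
$\bar E$, and write $\tau=t\circ\phi=\sum c_jt^j$. Then
$c_p^2\equiv\chi\Delta^n\pmod{p^2}$.
\end{proposition}

\begin{proof}
The points of order two are $T=(0,0)$, $U=(e,0)$ and $U'=(e',0)$. The map
$\phi$ permutes them as Frobenius permutes their reductions. Thus
$\phi(T)=T$, and $\phi(U)$ is $U$ or $U'$ according as $\chi$ is $1$ or $-1$.

First draw lines through $T$. The line joining $T$ to a point $Q$ has slope
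$1/t(Q)$, so $t$ has degree two, with fibres $\{Q,T-Q\}$. Since $\phi$ has
degree $p$ and commutes with $Q\mapsto T-Q$, it follows that $\tau$ is a
rational function in $\Q_p(t)$ of degree $p$.

Next draw lines through $U$. The line $y=m(x-e)$ meets $E$ in two more points
$Q=(x_1,y_1)$ and $U-Q=(x_2,y_2)$, where
\[
(x-x_1)(x-x_2)=x(x-e')-m^2(x-e).
\]
Setting $x=0$ and $x=e$ gives $x_1x_2=m^2e$ and $y_1y_2=m^2e\delta$. Hence
$t(Q)\,t(U-Q)=1/\delta$, and likewise $t(Q)\,t(U'-Q)=-1/\delta$. With $t=t(Q)$
we obtain
\begin{equation}\label{symmetry}
\tau(t)\,\tau\Bigl(\frac1{\delta t}\Bigr)
=t\bigl(\phi(Q)\bigr)\,t\bigl(\phi(U)-\phi(Q)\bigr)=\frac\chi\delta.
\end{equation}

Write $\tau=N/D$, where $N=\sum N_jt^j$ and $D=\sum D_jt^j$ have degree at
most $p$, and $D\in\Z_p[t]$ is nonzero modulo $p$. Since
$\tau\equiv t^p\pmod p$, the polynomial $N=D\tau$ is integral and congruent to
$t^pD$. As $\deg N\le p$, this forces $D$ to be constant modulo $p$. After
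scaling,
\begin{equation}\label{shape}
D_0=1,\qquad D\equiv1,\qquad N\equiv t^p\pmod p.
\end{equation}
Clearing denominators in \eqref{symmetry} gives an identity of Laurent
polynomials,
\begin{equation}\label{laurent}
\delta^pN(t)N\Bigl(\frac1{\delta t}\Bigr)
=\chi\Delta^nD(t)D\Bigl(\frac1{\delta t}\Bigr),
\end{equation}
whose constant term is
\begin{equation}\label{squares}
\sum_{j=0}^p\delta^{p-j}N_j^2=\chi\Delta^n\sum_{j=0}^p\delta^{-j}D_j^2.
\end{equation}
By \eqref{shape}, every square here is divisible by $p^2$, except $N_p^2$ and
$D_0^2=1$. Thus $N_p^2\equiv\chi\Delta^n\pmod{p^2}$. Finally, $N=D\tau$ gives
\begin{equation}\label{Np}
N_p=c_p+\sum_{j=1}^{p-1}D_jc_{p-j}\equiv c_p\pmod{p^2},
\end{equation}
because $p$ divides both factors of each term in the sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\bar E$ is supersingular, multiplication by $p$ on $\bar E$ is purely
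inseparable of degree $p^2$ \cite[V.3.1]{Sil1}. So for $\psi=[p]$ we have
$c_1=p$ and $p\mid c_j$ for all $j<p^2$. Lemma \ref{coefficient} gives
$p\mid a_p$, and Lemma \ref{square} gives $p^2\mid F_3(\lambda)_n$.

If $\bar E$ is ordinary, lift Frobenius to $\phi$ by Lemma \ref{lift}. Then
$\tau\equiv t^p\pmod p$, so $c_1$ is the non-unit root $p/\alpha$ of the
characteristic polynomial of Frobenius. Lemma \ref{square}, Lemma
\ref{coefficient} and Proposition \ref{key} give, in turn,
\begin{equation}\label{chain}
\Delta^nF_3(\lambda)_n\equiv a_p^2\equiv\alpha^2c_p^2
\equiv\Delta^n\chi\alpha^2\pmod{p^2}.
\end{equation}
We cancel $\Delta^n$. Since $1-\lambda=A^2/\Delta$, we have
$\chi=\leg{1-\lambda}$ provided that $p\nmid A$.

If $p\mid A$, then $\bar E$ has the automorphism $(x,y)\mapsto(-x,iy)$. By
Lemma \ref{lift} it lifts to an automorphism of $E$ of order four fixing $T$.
Such an automorphism sends $x$ to $-x$, which forces $A=0$. Then $\lambda=1$,
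the excluded value.
\end{proof}

The derivation of \eqref{chain} allows $A=0$, so the curve $y^2=x^3-x$ also
yields Van Hamme's case $\lambda=1$, with $\chi=1$.

\section{Corollaries}\label{corsec}

We now keep the terms that were discarded modulo $p^2$. Those dropped in Lemma
\ref{square} turn out to match those dropped in Proposition \ref{key}.

\begin{proof}[Proof of Corollary \ref{cubic}]
We show that $F_3(\lambda)_n$ and $\chi\alpha^2$ are both congruent modulo
$p^3$ to
\[
W=P_n(z)^2+2p^2\sum_{k=0}^{n-1}\frac{P_k(z)^2}{(2k+1)^2}.
\]

For $0\le k<n$, the numbers $w=(2k+1)^2$ run through the $n$ nonzero squares
modulo $p$. The sum of $w^j$ over them vanishes modulo $p$ unless $n\mid j$.
Since $\deg G\le n$ and $n\ge2$, we get
$2\sum_wG(w)/w\equiv2nG'(0)\equiv-G'(0)\pmod p$. By \eqref{G},
\[
F_3(\lambda)_n=G(0)\equiv G(p^2)-p^2G'(0)\equiv W\pmod{p^3}.
\]

Now use the notation of Proposition \ref{key}, with $c_0=0$, and put
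$S=\sum_{j<p}\delta^{p-j}c_j^2$, a multiple of $p^2$. Recall that
$\chi\Delta^n\equiv1\pmod p$. For $1\le j\le p$, the coefficient of $t^j$ in
\eqref{laurent} and that of $t^{p-j}$ in $N=D\tau$ give
\[
D_j\equiv\delta^jN_{p-j}\equiv\delta^jc_{p-j}\pmod{p^2}.
\]
All three numbers are divisible by $p$. So modulo $p^3$, equation
\eqref{squares} becomes $N_p^2+S\equiv\chi\Delta^n+S$, and the equality in
\eqref{Np} becomes $N_p\equiv c_p+S$. As $c_p\equiv1\pmod p$, we conclude that
\begin{equation}\label{refined}
\chi\Delta^n\equiv c_p^2+2S\pmod{p^3}.
\end{equation}

It remains to insert the values of the $c_j$. Let
$L(t)=\sum_{m\text{ odd}}a_mt^m/m$. Integrating
$\phi^*\omega=(p/\alpha)\omega$ gives $L(\tau)=(p/\alpha)L(t)$. Since
$\tau\in t^p+pt\Z_p[[t]]$, we have $\tau^m\in(p^m,t^{p+1})$ for $m\ge3$.
Moreover $p^m/m\in p^3\Z_p$ for these $m$, because $p>3$. Hence $\tau$ and
$(p/\alpha)L(t)$ agree modulo $p^3$ through degree $p$. In other words, for
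$0\le k\le n$,
\[
c_{2k}\equiv0,\qquad
c_{2k+1}\equiv\frac{p\,\delta^kP_k(z)}{(2k+1)\alpha}\pmod{p^3}.
\]
With these values \eqref{refined} reads
$\chi\Delta^n\equiv\Delta^nW/\alpha^2\pmod{p^3}$, as required.
\end{proof}

\end{document}
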